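\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[bookmarks=false]{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pm}{P_-}
\newcommand{\Pb}{\overline{P}_-}
\newcommand{\Hil}{\mathbb{H}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Corners and cusps of one phase Muskat interfaces]{A Short Proof of Well-Posedness and Rigidity for One Phase Muskat Interfaces with Corners and Cusps}
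\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agrawal, Patel and Wu proved that the one phase Muskat problem is locally well-posed in a class of interfaces containing acute corners and cusps, and that these singularities are rigid. We give a short, self-contained proof of both theorems, based on the Loewner--Kufarev form of the equation. Smooth solutions are obtained from an ordinary differential equation for band-limited functions, the energy estimate needs only one elementary bilinear inequality, and uniqueness follows from a comparison argument that does not require the conformal map to be injective. Uniqueness is obtained in a larger class than before, with no assumption of approximability by smooth solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The one phase Muskat problem describes a fluid that moves under gravity through a porous medium, below a dry region. Identify the plane with $\C$ and normalize the physical constants. In the fluid domain $\Omega(t)$ the velocity $u$ and the pressure $P$ satisfy
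\begin{equation}\label{eq:Darcy}
u=-\nabla P-i,\qquad \nabla\cdot u=0 .
\end{equation}
The pressure vanishes on $\partial\Omega(t)$, and this curve moves with the fluid. In a frame falling at unit speed, this is Hele-Shaw flow with injection at infinity.

For Hele-Shaw flow with injection, acute corners persist for a positive time while obtuse ones disappear at once; see \cite{KLV,CK,CJK,Sa}. Global solutions of \eqref{eq:Darcy} starting from Lipschitz graphs were constructed in \cite{DGN}. Waiting times for graphs are studied in \cite{AK}, and recent results on injection at a point can be found in \cite{Liang}.

Agrawal, Patel and Wu \cite{APW} treated interfaces that need not be graphs, may have acute corners and cusps, and may even cross themselves. Building on work on water waves \cite{KW,Wu,Ag}, they proved local well-posedness in conformal coordinates. They also proved that a singular point falls vertically, is carried by a single particle, and keeps its one-sided tangents. Their proof combines a weighted energy estimate resting on a collection of commutator bounds, a long $\dot H^{1/2}$ estimate for the difference of two solutions in Lagrangian coordinates, and a two-parameter regularization of a second formulation of the problem. For several steps they refer to \cite{Wu,Ag}. We know of no other proof of these results.

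In this paper we prove the same theorems from the equation $\Psi_t+i=iA\Psi'$ for the conformal map $\Psi$, where $A$ is holomorphic and $\Real A=|\Psi'|^{-2}$ on the boundary. Three observations replace the three main parts of the original proof.
\begin{enumerate}[leftmargin=*]
\item In the energy estimate we substitute $A=2|\Psi'|^{-2}-\bar A$. The first term is local and is handled by integration by parts. The second is antiholomorphic and is handled by one inequality, which follows from Plancherel's theorem.
\item The function $\Real A-|\Psi'|^{-2}$ is a variance with respect to harmonic measure. It is therefore nonnegative, and Hardy's inequality bounds it by a multiple of the distance to the boundary. This allows two rough solutions to be compared at interior points, where both are analytic. No estimate for differences is needed.
\item The equation preserves the condition that $\Psi'-1$ has Fourier support in $[-N,0]$, and under this condition it is an ordinary differential equation. No regularization is needed.
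\end{enumerate}
Apart from these we use only textbook facts on Hardy spaces, Sobolev spaces and ordinary differential equations.

Several ingredients come from earlier work. The energy and the class of solutions are those of \cite{APW}. Smoothing the data by a vertical shift, and the treatment of the velocity gradient at singular points, follow \cite{APW,Wu,Ag}. The Loewner--Kufarev form of Hele-Shaw flow is classical; see \cite{Gu84}, and \cite{GL} for non-injective maps and subordination. Observation (3) is a half-plane analogue of the reduction of polynomial solutions in the disc to ordinary differential equations \cite{Gu84}, which Lin \cite{Lin} used to construct analytic solutions. The variance in (2) is the quantity in Garsia's norm on BMO \cite{Ga}. For domains in the plane, uniqueness by comparison is well known \cite{Gu85,Kim,DGN}; the point here is to carry it out for singular, non-injective maps. The authors of \cite{APW} chose to avoid maximum principles, and our uniqueness proof gives up that feature. Their stability estimate and their conservation law are not part of the two main theorems and are not reproved here.

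\smallskip
\noindent\emph{Outline}: The rest of this section fixes notation and rewrites the system. The theorems are stated in Section \ref{sec:main}. Section \ref{sec:apriori} contains the a priori estimates, Section \ref{sec:unique} proves uniqueness, and Section \ref{sec:exist} proves existence and rigidity. The bilinear inequality is proved in the Appendix.

\subsection{Formulation}

Let $\Pm=\{z=x+iy: y<0\}$. A prime denotes $\partial_z$ in $\Pm$ and $\partial_x$ on $\R$. Norms and integrals are over $\R$ unless stated otherwise, and $a\lesssim b$ means $a\le Cb$ with a universal constant $C$. The Hilbert transform $\Hil$ is the Fourier multiplier $-\operatorname{sgn}\xi$, with $\Hil1=0$.

Let $\Hc^s$ be the space of $f\in H^s(\R)$ with $\supp\hat f\subset(-\infty,0]$, and let $\Hc=\bigcap_s\Hc^s$. We identify such functions with their holomorphic extensions to $\Pm$ and use the following standard facts.
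\begin{itemize}[leftmargin=*]
\item A holomorphic function $f$ on $\Pm$ lies in $\Hc^0$ if and only if $\sup_{y<0}\norm{f(\cdot+iy)}_2<\infty$. The supremum then equals $\norm f_2$, and $f(\cdot+iy)\to f$ in $L^2$ as $y\to0$.
\item For $s>\frac12$, $\Hc^s$ is a Banach algebra embedded in the space $C_0(\Pb)$ of continuous functions vanishing at infinity. For $f\in\Hc^1$ we have $|f(z)-f(\zeta)|\lesssim\norm{f'}_2|z-\zeta|^{1/2}$ on $\Pb$.
\item If $s\ge1$ is an integer, $f\in\Hc^s$, and $1+f$ has no zero in $\Pb$, then $(1+f)^{-1}-1$ lies in $\Hc^s$ and depends smoothly on $f$.
\end{itemize}

As in \cite{APW}, a \emph{conformal map} is a holomorphic map with nonvanishing derivative; it need not be injective. The fluid domain is parametrized by conformal maps $\Psi(\cdot,t):\Pm\to\C$, and we write
\[
w=\frac1{\Psi'} .
\]
The boundary value of $w$ is called $1/Z_{,\alpha'}$ in \cite{APW}. In these coordinates the pressure is $-y$ and the velocity is $-i+i\bar w$.

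Suppose that $w-1\in\Hc^1$, and let $q=|w|^2$ on $\R$. Define
\begin{equation}\label{eq:A}
A(z)=1+\frac1{i\pi}\int\frac{q(\beta)-1}{z-\beta}\,d\beta,\qquad z\in\Pm .
\end{equation}
Then $A-1\in\Hc^1$ and $\norm{A-1}_{H^1}\le2\norm{q-1}_{H^1}$. The real part of $A$ is the Poisson integral of $q$, and on $\R$
\begin{equation}\label{eq:Abdry}
A=q+ib=2q-\bar A,\qquad\text{where } b=-i\Hil q \text{ is real}.
\end{equation}

\subsection{The system}

The system studied in \cite{APW} is
\begin{equation}\label{eq:system}
(\partial_t+b\,\partial_x)w=-i|w|^2w'+B_1w,\qquad b=-i\Hil|w|^2,\qquad B_1=-2\Imag\big([\bar w,\Hil]w'\big)
\end{equation}
on $\R$, together with the normalization $\Psi_t(z,t)\to0$ as $z\to\infty$.

\begin{definition}\label{def:sol}
A continuous map $\Psi:\Pm\times[0,T]\to\C$ is \emph{admissible} if each $\Psi(\cdot,t)$ is conformal and $w(\cdot,t)-1$ is bounded in $\Hc^1$. An admissible map is a \emph{solution} if it is $C^1$ on $\Pm\times(0,T)$, satisfies the normalization there, and satisfies \eqref{eq:system} in the sense of distributions. A solution is \emph{smooth} if $w-1$ and $\Psi'-1$ belong to $C^\infty([0,T];\Hc^s)$ for all $s$.
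\end{definition}

For an admissible map, $w$ is continuous on $\Pb\times[0,T]$, because it is continuous in the interior and uniformly H\"older in $z$. Hence $q-1$ is weakly continuous in time with values in $L^2$, and by \eqref{eq:A} the function $A$ is continuous on $\Pm\times[0,T]$.

\begin{lem}\label{lem:LK}
An admissible map $\Psi$ is a solution if and only if
\begin{equation}\label{eq:LK}
\Psi_t+i=iA\Psi'\qquad\text{in }\Pm\times[0,T].
\end{equation}
In that case
\begin{equation}\label{eq:w}
w_t=i(Aw'-A'w),
\end{equation}
both pointwise in $\Pm\times[0,T]$ and in time-integrated form in $\Hc^0$. Moreover $w-1$ and $A-1$ are continuous in $t$ with values in $C_0(\Pb)$.
\end{lem}

\begin{proof}
Since $-i\Hil$ is a real operator and $q'=2\Real(\bar ww')$, we have
\[
B_1=b'-2\Imag(\bar ww')=-iA'+2i\bar ww' .
\]
With $iA=iq-b$, this turns \eqref{eq:system} into \eqref{eq:w} on $\R$. The right side of \eqref{eq:w} is bounded in $\Hc^0$ and continuous on $\Pm\times[0,T]$, so it is weakly continuous in $\Hc^0$. The distributional, integrated and pointwise forms of \eqref{eq:w} are therefore equivalent.

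In terms of $\Psi'=1/w$, equation \eqref{eq:w} reads $\partial_t\Psi'=(iA\Psi')'$. It says that $\Psi_t-iA\Psi'$ does not depend on $z$. As $A\Psi'\to1$ at infinity, the normalization says that this quantity is $-i$.

Finally, $w-1$ is Lipschitz in time in $\Hc^0$ and bounded in $\Hc^1$, hence continuous in $\Hc^{3/4}$. The same then holds for $A-1$.
\end{proof}

\section{Main Results}\label{sec:main}

The energy of \cite{APW} is
\[
\M(t)=\sup_{y<0}\norm{w'(\cdot+iy,t)}_2^2+\sup_{y<0}\norm{w(ww')'(\cdot+iy,t)}_2^2 .
\]
Near a model corner $\Psi=z^\nu$ of angle $\nu\pi$, with $0<\nu<1$, the two functions have size $|z|^{-\nu}$ and $|z|^{1-3\nu}$. Thus acute corners have finite energy. So do suitable cusps; see \cite{APW,Ag}.

\medskip
\noindent\textbf{The initial data:} We are given a conformal map $\Psi_0$ on $\Pm$ that is continuous on $\Pb$ and has $\Psi_0'\to1$ at infinity. With $w_0=1/\Psi_0'$, we assume
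\[
\M(0)<\infty,\qquad \sup_{y<0}\norm{w_0(\cdot+iy)-1}_2<\infty .
\]
In particular $w_0-1\in\Hc^1$.

\begin{definition}[\cite{APW}]\label{def:SA}
A solution $\Psi$ belongs to the class $\SA$ if it extends continuously to $\Pb\times[0,T]$ and there are solutions $\Psi_n$ with smooth boundary values such that
\begin{enumerate}[label=(\alph*)]
\item $\Psi_n'-1$ and $w_n-1$ lie in $L^\infty([0,T];H^2)$ for each $n$;
\item $\Psi_n\to\Psi$ locally uniformly on $\Pb\times[0,T]$;
\item $w_n(\cdot,0)\to w(\cdot,0)$ in $\dot H^{1/2}$;
\item the energy of $\Psi_n$ and $\norm{w_n-1}_2$ are bounded uniformly in $n$ and $t$.
\end{enumerate}
\end{definition}

The first theorem contains the well-posedness theorem of \cite{APW}, where uniqueness is proved within $\SA$.

\begin{thm}\label{thm:wp}
There is a universal constant $c>0$ with the following property. For initial data as above and $T=c/(1+\M(0))$, there is a solution $\Psi\in\SA$ on $[0,T]$ with $\Psi(\cdot,0)=\Psi_0$ and
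\[
\sup_{t\in[0,T]}\M(t)\lesssim(1+\M(0))^3 .
\]
It is the only solution with these initial data in the sense of Definition \ref{def:sol}, and in particular the only one in $\SA$.
\end{thm}

For this solution $b$ is Lipschitz in space (Lemma \ref{lem:flow}). Hence the equation $h_t=b(h,t)$, $h(\alpha,0)=\alpha$, defines homeomorphisms $h(\cdot,t)$ of $\R$. The particle with label $\alpha$ is at $\Psi(h(\alpha,t),t)$, and its velocity is denoted by $Z_t(h(\alpha,t),t)$. The singular set is
\[
S(t)=\{\alpha\in\R: w(\alpha,t)=0\}.
\]
Off $S(t)$, the unit tangent of the interface is $\omega=\bar w/|w|$.

\begin{thm}\label{thm:rigid}
Let $\Psi$ be the solution in Theorem \ref{thm:wp} and let $t\in[0,T]$.
\begin{enumerate}[leftmargin=*]
\item $S(t)=h(S(0),t)$.
\item The functions $ww'(\cdot,t)$ and $w\overline{w'}(\cdot,t)$ extend continuously to $\Pb$, and both vanish on $S(t)$.
\item For $\alpha\notin S(0)$,
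\begin{equation}\label{eq:angle}
\omega(h(\alpha,t),t)=\omega(\alpha,0)\exp\Big\{i\Imag\int_0^t\big(iw\overline{w'}\big)(h(\alpha,s),s)\,ds\Big\}.
\end{equation}
If $\alpha_n\notin S(0)$ and $\alpha_n\to\alpha_0\in S(0)$, then $\omega(h(\alpha_n,t),t)/\omega(\alpha_n,0)\to1$.
\item $Z_t(\cdot,t)=-i$ on $S(t)$.
\end{enumerate}
\end{thm}

Thus at an isolated corner or cusp both one-sided tangents are constant in time. The angle does not change and the tip does not rotate.

\begin{rem}
The integrand in \eqref{eq:angle} is the derivative $w\,\partial_xZ_t=iw\overline{w'}$ of the velocity $Z_t=-i+i\bar w$ along the interface. In the arXiv version of \cite{APW} this formula is printed without the factor $i$ in the integrand. That is a misprint: \eqref{eq:angle} is the version that agrees with the equation for the tangent angle in Section 5 of that paper. No other assertion is affected.
\end{rem}

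\section{A priori estimates}\label{sec:apriori}

Throughout, we write
\[
F=ww',\qquad G=wF',\qquad U=w^2w'',\qquad\text{so that}\qquad G=U+Fw' .
\]

\subsection{Quantities controlled by the energy}

The first lemma is used in both the existence and the uniqueness proofs.

\begin{lem}\label{lem:var}
Let $w-1\in\Hc^1$. At every point $z=x+iy\in\Pm$,
\[
|y|\,|A'-2\bar ww'|\ \le\ \Real A-|w|^2\ \le\ 2|y|\,\norm{w'}_2^2 .
\]
\end{lem}

\begin{proof}
Consider the probability measure $d\mu=\frac{|y|\,d\beta}{\pi|z-\beta|^2}$ on $\R$. We have $\int w\,d\mu=w(z)$ and $\int|w|^2d\mu=\Real A(z)$. Since the mean minimizes the mean square deviation,
\begin{align*}
\Real A(z)-|w(z)|^2=\int|w-w(z)|^2d\mu&\le\int|w-w(x)|^2d\mu\\
&\le\frac{|y|}\pi\int\frac{|w(\beta)-w(x)|^2}{(\beta-x)^2}\,d\beta\le\frac{4|y|}\pi\norm{w'}_2^2 .
\end{align*}
The last step is Hardy's inequality.

Next, the operator $f\mapsto\frac i\pi\int f(\beta)(z-\beta)^{-2}d\beta$ sends $q$ to $A'(z)$, by \eqref{eq:A}. By Cauchy's formula it sends $w$ to $2w'(z)$ and annihilates $\bar w$ and the constants. Therefore
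\[
A'(z)-2\overline{w(z)}w'(z)=\frac i\pi\int\frac{|w(\beta)-w(z)|^2}{(z-\beta)^2}\,d\beta .
\]
Taking absolute values inside the integral gives the first inequality.
\end{proof}

Suppose that also $\M<\infty$. Integrating the identity $(F^2)'=2w'G$ along horizontal lines from both ends, and then using Lemma \ref{lem:var}, we get
\begin{equation}\label{eq:sup}
\sup_{\Pm}|F|^2\le\norm{w'}_2\norm G_2\le\M,\qquad
\sup_{\Pm}|A'|\le2\sup_{\Pm}|F|+2\norm{w'}_2^2 .
\end{equation}

Now let $w-1\in\Hc$. It is convenient to replace $\M$ by
\[
\lambda=\big(\norm{w'}_2^6+\norm U_2^2\big)^{1/3},
\]
so that $\norm{w'}_2\le\lambda^{1/2}$ and $\norm U_2\le\lambda^{3/2}$. We need three consequences.

\begin{enumerate}[leftmargin=*]
\item By \eqref{eq:sup} and $G=U+Fw'$ we have $\norm F_\infty^2\le\lambda^2+\lambda\norm F_\infty$. Using also $(w^3)''=3U+6Fw'$, we obtain
\begin{equation}\label{eq:controlled}
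\norm F_\infty\le2\lambda,\qquad\norm{A'}_\infty\le6\lambda,\qquad\norm{(w^3)''}_2\lesssim\lambda^{3/2}.
\end{equation}

\item It follows that $\norm G_2\le3\lambda^{3/2}$. Conversely, $\norm U_2\le\M^{1/2}+\M$ by \eqref{eq:sup}. Hence
\begin{equation}\label{eq:equiv}
\M\le\lambda+9\lambda^3,\qquad\lambda\lesssim1+\M .
\end{equation}

\item We have
\begin{equation}\label{eq:wA}
\norm{wA''}_2\lesssim\lambda^{3/2}.
\end{equation}
Indeed, let $\varphi=wA''\in\Hc$. By \eqref{eq:Abdry},
\[
\norm\varphi_2^2=2\int\bar\varphi\,wq''-\int w\,\overline{\varphi A''}.
\]
Pointwise, $|wq''|\le2|U|+2|F||w'|$. By Lemma \ref{lem:bilinear} with $k=1$, the last integral is at most $2\norm{w'}_2\norm{A'}_\infty\norm\varphi_2$ in modulus. So $\norm\varphi_2^2\lesssim\lambda^{3/2}\norm\varphi_2$.
\end{enumerate}

\subsection{Closing the energy estimate}

\begin{thm}\label{thm:apriori}
Every smooth solution satisfies $\frac d{dt}\lambda^3\le C\lambda^4$ with $C$ universal. Consequently there is a universal $c>0$ such that, if $m\ge1$ and $\M(0)\le m$, then $\M(t)\lesssim m^3$ for as long as the solution exists and $t\le c/m$.
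\end{thm}

\begin{proof}
Let $L=\partial_t-iA\partial_x$. From \eqref{eq:w} and the rule $L(f')=(Lf)'+iA'f'$ we find
\[
Lw=-iA'w,\qquad L(w')=-iA''w,\qquad L(w'')=-iA'''w-iA''w'+iA'w'' .
\]
Therefore
\begin{equation}\label{eq:LU}
LU=-iA'U-iF\,wA''-iw^3A''' .
\end{equation}
Since $iA=iq-b$, for $f=w'$ or $f=U$ we have
\begin{equation}\label{eq:ddt}
\frac12\frac d{dt}\norm f_2^2=\Real\int\bar f\,(Lf+iqf')+\frac12\int b'|f|^2,\qquad |b'|\le|A'|\le6\lambda .
\end{equation}
Take first $f=w'$. From \eqref{eq:wA} and $|qw''|=|U|$ we get $\frac d{dt}\norm{w'}_2^2\le C\lambda^2$, and so $\frac d{dt}\norm{w'}_2^6\le C\lambda^4$.

Now take $f=U$. By \eqref{eq:controlled} and \eqref{eq:wA}, the first two terms of \eqref{eq:LU} contribute $O(\lambda^4)$. In the third we substitute $A'''=2q'''-\overline{A'''}$. Lemma \ref{lem:bilinear} with $k=2$ gives
\[
\Big|\int w^3\,\overline{UA'''}\Big|\le4\norm{(w^3)''}_2\norm{A'}_\infty\norm U_2\lesssim\lambda^4 .
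\]
Thus
\begin{equation}\label{eq:local}
\frac12\frac d{dt}\norm U_2^2=\Real\int i\bar U\,(qU'-2w^3q''')+O(\lambda^4),
\end{equation}
and only local terms remain. By the Leibniz rule,
\[
w^3q'''=qU'+w^4\,\overline{w'''}+r,\qquad|r|\le8|F||U| .
\]
The term $r$ contributes $O(\lambda^4)$. So does the middle term, after one integration by parts:
\[
\Big|\int\bar Uw^4\,\overline{w'''}\Big|=\frac12\Big|\int(w^4\bar w^2)'\,\overline{w''}^{\,2}\Big|\le3\int|F||U|^2 .
\]
What is left of the integral in \eqref{eq:local} is
\[
-\Real\int iq\bar UU'=-\Real\int i\,\overline{wU}\,(wU)'+\Real\int i\bar ww'|U|^2\le\norm F_\infty\norm U_2^2 .
\]
Here we used that $\int i\bar ff'=\int|\xi||\hat f|^2d\xi\ge0$ for $f=wU\in\Hc$. This proves $\frac d{dt}\lambda^3\le C\lambda^4$.

By \eqref{eq:equiv}, $\lambda(0)\le C_1m$ with $C_1$ universal. The differential inequality gives $\lambda(t)\le2C_1m$ for $t\le c/m$, and we apply \eqref{eq:equiv} once more.
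\end{proof}

\subsection{The particle paths}

The remaining bounds come from following fluid particles. The next lemma applies to rough solutions as well.

\begin{lem}\label{lem:flow}
Let $\Psi$ be a solution on $[0,T]$ with $\M(t)\le M$ for all $t$, and let $v=-i(A-|w|^2)$. Then $v$ is Lipschitz in $z$ on $\Pb$, and $v=b$ on $\R$. Its flow $X_t$ is a bi-Lipschitz homeomorphism of $\Pb$ that preserves $\Pm$ and equals $h(\cdot,t)$ on $\R$. For $z\in\Pm$,
\begin{align}
\Psi(X_t(z),t)&=\Psi(z,0)+\int_0^t\big(-i+i\bar w\big)(X_s(z),s)\,ds,\label{eq:Psiflow}\\
w(X_t(z),t)&=w(z,0)\exp\Big\{-i\int_0^t\big(A'-\bar ww'\big)(X_s(z),s)\,ds\Big\}.\label{eq:wflow}
\end{align}
Moreover,
\begin{gather}
C^{-1}|w(z,0)|\le|w(X_t(z),t)|\le C|w(z,0)|\qquad(z\in\Pb),\label{eq:twosided}\\
\norm{w-1}_{H^1}+\norm{A-1}_{H^1}+\norm{w_t}_2\le C .\label{eq:lower}
\end{gather}
The constant $C$ and the Lipschitz constants depend only on upper bounds for $M$, $T$ and $\norm{w(\cdot,0)-1}_2$.
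\end{lem}

\begin{proof}
The field $v$ is bounded and continuous on $\Pb\times[0,T]$, and $|\nabla v|\lesssim|A'|+|F|\le C$ by \eqref{eq:sup}. On $\R$ it equals $b$, which is real. Extend it to $\C$ by $v(\bar z,t)=\overline{v(z,t)}$. The flow of the extended field is bi-Lipschitz and preserves $\R$, hence also $\Pm$. By \eqref{eq:LK} and \eqref{eq:w},
\[
\Psi_t+v\Psi'=-i+i\bar w,\qquad w_t+vw'=-i(A'-\bar ww')\,w .
\]
This gives \eqref{eq:Psiflow} and \eqref{eq:wflow}. Then \eqref{eq:twosided} follows from \eqref{eq:sup} in $\Pm$, and by continuity on $\R$.

In particular $\norm w_\infty\le C$. Hence $\norm{A-1}_{H^1}\le C(1+\norm{w-1}_2)$, and \eqref{eq:w} gives $\norm{w_t}_2\le C(1+\norm{w-1}_2)$. Gronwall's inequality yields \eqref{eq:lower}.
\end{proof}

\section{Uniqueness}\label{sec:unique}

This section uses only Lemmas \ref{lem:LK} and \ref{lem:var}. The idea is to show that each fluid domain contains the other. Since the maps need not be injective, we construct the transition map $\Psi_2^{-1}\circ\Psi_1$ by solving an ordinary differential equation.

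\begin{thm}\label{thm:unique}
If $\Psi_1$ and $\Psi_2$ are solutions on $[0,T]$ with $\Psi_1(\cdot,0)=\Psi_2(\cdot,0)$, then $\Psi_1=\Psi_2$.
\end{thm}

\begin{proof}
\textbf{Step 1: The transition map.} For $z\in\Pm$, let $\psi(z,\cdot)$ be the maximal solution with values in $\Pm$ of
\begin{equation}\label{eq:psi}
\psi_t=iA_1(z,t)\,\frac{w_2(\psi,t)}{w_1(z,t)}-iA_2(\psi,t),\qquad\psi(z,0)=z .
\end{equation}
The right side is continuous, and holomorphic in $(z,\psi)$. So $\psi$ is defined on a relatively open set $D\subset\Pm\times[0,T]$, where it is $C^1$ and holomorphic in $z$. By \eqref{eq:LK} and \eqref{eq:psi}, $\Psi_2(\psi(z,t),t)$ and $\Psi_1(z,t)$ have the same time derivative. Hence on $D$
\begin{equation}\label{eq:trans}
\Psi_2(\psi,t)=\Psi_1(z,t),\qquad w_2(\psi,t)=\psi'\,w_1(z,t),\qquad\psi_t=iA_1\psi'-iA_2(\psi,t).
\end{equation}

Fix $\ep>0$. By Lemma \ref{lem:LK}, the functions $w_j$ and $A_j$ are bounded and tend to $1$ at infinity, uniformly in $t$. In particular $|w_1|$ is bounded below on $\{y\le-2\ep\}\times[0,T]$. On the part of $D$ where $y\le-2\ep$, equation \eqref{eq:psi} therefore gives
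\begin{equation}\label{eq:decay}
|\psi_t|\le C_\ep,\qquad\psi-z\to0\ \text{ as }z\to\infty,\text{ uniformly in }t .
\end{equation}
For the second assertion, note that $|\psi-z|\le C_\ep T$, so the right side of \eqref{eq:psi} tends to $i-i=0$.

\smallskip
\textbf{Step 2: Comparison.} We claim that $D=\Pm\times[0,T]$ and $\Imag\psi\le\Imag z$. Set
\[
K=1+2\sup_t\norm{w_1'}_2^2,\qquad\delta(t)=2\ep e^{Kt},\qquad\Pi_t=\{y\le-\delta(t)\}.
\]
The half-planes $\Pi_t$ shrink as $t$ increases. Suppose that $\psi(\cdot,t)$ is defined on $\Pi_t$ and that $\Imag\psi(\cdot,t)\le-\ep$ there. The harmonic function $\Imag(\psi-z)$ vanishes at infinity by \eqref{eq:decay}, so the maximum principle gives
\begin{equation}\label{eq:mp}
\Imag(\psi(z,t)-z)\le\delta(t)-\ep\qquad\text{on }\Pi_t .
\end{equation}

Call $t$ \emph{good} if $\psi(\cdot,t)$ is defined on $\Pi_t$ and $\sup_{\Pi_t}\Imag\psi(\cdot,t)<-\ep$. The time $0$ is good. By \eqref{eq:decay}, all times slightly later than a good time are good. So if some time is not good, there is a first such time $\tau>0$.

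For $z\in\Pi_\tau$ and $t<\tau$, the point $\psi(z,t)$ stays in a compact subset of $\{y\le-\ep\}$. Hence $\psi(\cdot,\tau)$ is defined on $\Pi_\tau$, the supremum of its imaginary part there is exactly $-\ep$, and \eqref{eq:mp} holds at time $\tau$. By \eqref{eq:decay} the supremum is attained at a point $z_0$. By \eqref{eq:mp}, $z_0=x_0-i\delta(\tau)$, and $z_0$ maximizes $\Imag(\psi-z)$ over $\Pi_\tau$. At $z_0$ the $x$-derivative of this function vanishes and its $y$-derivative is nonnegative. That is,
\[
\sigma:=\psi'(z_0,\tau)\ \text{ is real and }\ \sigma\ge1 .
\]

The function $\theta(t)=\Imag\psi(x_0-i\delta(t),t)$ satisfies $\theta(t)<-\ep=\theta(\tau)$ for $t<\tau$. So its left derivative $\dot\theta(\tau)$ is nonnegative. On the other hand, Lemma \ref{lem:var} and \eqref{eq:trans} give, at $(z_0,\tau)$,
\[
\Real A_1\le|w_1|^2+(K-1)\delta,\qquad\Real A_2(\psi)\ge|w_2(\psi)|^2=\sigma^2|w_1|^2 .
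\]
Using the last identity in \eqref{eq:trans}, we conclude that
\[
\dot\theta(\tau)=\sigma\Real A_1-\Real A_2(\psi)-K\delta\sigma\le\sigma(1-\sigma)|w_1|^2-\delta\sigma<0 .
\]
This is a contradiction. Hence all times are good and \eqref{eq:mp} always holds. As $\psi$ does not depend on $\ep$, letting $\ep\to0$ proves the claim.

\smallskip
\textbf{Step 3: Conclusion.} Exchanging the two solutions gives a map $\tilde\psi:\Pm\times[0,T]\to\Pm$ with the corresponding properties. For fixed $z$, the continuous curve $\chi(t)=\tilde\psi(\psi(z,t),t)$ satisfies $\Psi_1(\chi(t),t)=\Psi_1(z,t)$ and $\chi(0)=z$. The set $\{t:\chi(t)=z\}$ is closed. It is also open, because $\Psi_1(\cdot,t)$ is injective on a neighborhood of $z$ that does not depend on $t$. Thus $\chi\equiv z$, and
\[
\Imag z=\Imag\chi\le\Imag\psi\le\Imag z .
\]
So $\psi-z$ is holomorphic and real, hence constant in $z$, and it is zero by \eqref{eq:decay}. Now \eqref{eq:trans} gives $\Psi_1=\Psi_2$.
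\end{proof}

\section{Existence and Rigidity}\label{sec:exist}

\subsection{Existence of band-limited solutions}

For $N>0$, let
\[
Y_N=\{g\in L^2(\R):\supp\hat g\subset[-N,0]\},\qquad O_N=\{g\in Y_N:\inf_{\Pm}|1+g|>0\}.
\]
All Sobolev norms are equivalent on $Y_N$, and $O_N$ is open in $Y_N$.

\begin{prop}\label{prop:band}
Let $\Psi_0$ be holomorphic with $\Psi_0'-1\in O_N$, and suppose that $\M(0)\le m$, where $m\ge1$. Then there is a smooth solution on $[0,c/m]$ with initial value $\Psi_0$, where $c$ is the constant in Theorem \ref{thm:apriori}.
\end{prop}

\begin{proof}
For $g\in O_N$, let $w=1/(1+g)$, define $A$ by \eqref{eq:A}, and put
\[
V(g)=i\big(A(1+g)\big)' .
\]
Then $V:O_N\to\Hc^0$ is a smooth map of real Banach spaces. By \eqref{eq:Abdry}, on $\R$ we have
\[
A(1+g)=2\bar w-\bar A(1+g).
\]
The functions $\bar w$ and $\bar A$ have Fourier support in $[0,\infty)$, so the right side has Fourier support in $[-N,\infty)$. Hence $V$ takes values in $Y_N$.

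By the Picard--Lindel\"of theorem, the equation $g_t=V(g)$ with $g(0)=\Psi_0'-1$ has a maximal solution in $O_N$ on an interval $[0,T^*)$. Set
\[
\Psi(\cdot,t)=\Psi_0+\int_0^t\big(iA(1+g)-i\big)\,ds .
\]
Then $\Psi'=1+g$ and \eqref{eq:LK} holds. So $\Psi$ is a smooth solution on $[0,T']$ for every $T'<T^*$.

Suppose that $T^*\le c/m$. By Theorem \ref{thm:apriori} and Lemma \ref{lem:flow}, on $[0,T^*)$ the function $|w|$ is bounded above and below on $\Pb$, and $w-1$ and $A-1$ are bounded in $H^1$. Then $g=(1-w)/w$ is bounded in $H^1$, and $V(g)$ is bounded in $L^2$. Thus $g(t)$ converges in $Y_N$ as $t\to T^*$. The limit lies in $O_N$ because $|1+g|=1/|w|$ is bounded below. This contradicts the maximality of $T^*$.
\end{proof}

\subsection{Existence of rough solutions}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Uniqueness is Theorem \ref{thm:unique}. For existence, let $m=1+\M(0)$ and $T=c/m$.

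\smallskip
\textbf{Step 1: Approximation of the data.} For $\ep>0$, the map $\Psi^\ep=\Psi_0(\cdot-i\ep)$ has energy at most $\M(0)$. The function $w_0(\cdot-i\ep)$ lies in $1+\Hc$ and has no zero in $\Pb$, so $g^\ep=(\Psi^\ep)'-1\in\Hc$. Define $\rho_N$ by
\[
\hat\rho_N(\xi)=\mathbf 1_{\{\xi<-N\}}\,\frac{\widehat{g^\ep}(\xi)}{i\xi}.
\]
Then $\rho_N\to0$ in every $\Hc^s$ as $N\to\infty$, and $(\Psi^\ep-\rho_N)'-1\in O_N$ for large $N$. Take $\ep=1/n$ and then $N$ large enough. This gives data $\Psi_n(\cdot,0)$ as in Proposition \ref{prop:band}, with energy at most $m$, such that
\[
\Psi_n(\cdot,0)\to\Psi_0\ \text{ locally uniformly on }\Pb,\qquad\norm{w_n(\cdot,0)-w_0}_{H^1}\to0 .
\]
Let $\Psi_n$ be the corresponding smooth solutions on $[0,T]$. By Theorem \ref{thm:apriori} their energies are $\lesssim m^3$. Hence Lemma \ref{lem:flow} applies with constants independent of $n$.

\smallskip
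\textbf{Step 2: Compactness.} By \eqref{eq:lower} and the inequality $\norm f_\infty^2\le\norm f_2\norm{f'}_2$, the functions $w_n$ are uniformly bounded and uniformly H\"older continuous on $\Pb\times[0,T]$. The vector fields $v_n$ are uniformly bounded and uniformly Lipschitz in $z$. So, with $X^n_t$ denoting their flows, the point $\zeta=(X_t^n)^{-1}(z)$ is a uniformly Lipschitz function of $(z,t)$ and stays at bounded distance from $z$. By \eqref{eq:Psiflow},
\[
\Psi_n(z,t)=\Psi_n(\zeta,0)+\int_0^t(-i+i\bar w_n)(X^n_s(\zeta),s)\,ds .
\]
Since the initial values converge locally uniformly on $\Pb$, the maps $\Psi_n$ are bounded and equicontinuous on compact subsets of $\Pb\times[0,T]$. Along a subsequence, $\Psi_n\to\Psi$ and $w_n\to w$ uniformly on these sets.

\smallskip
\textbf{Step 3: The limit.} We have $w\Psi'=1$ in $\Pm$, so $\Psi(\cdot,t)$ is conformal. Fatou's lemma on horizontal lines shows that $\Psi$ is admissible and that $\M(t)\lesssim m^3$. For each $t$, $q_n-1\to q-1$ weakly in $L^2$. By \eqref{eq:A} and \eqref{eq:lower}, $A_n\to A$ pointwise and boundedly in $\Pm\times[0,T]$. Passing to the limit in the integrated form of \eqref{eq:LK} gives
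\[
\Psi(z,t)=\Psi_0(z)+\int_0^t(iA\Psi'-i)(z,s)\,ds .
\]
The integrand is continuous, so $\Psi$ is a solution by Lemma \ref{lem:LK}. The sequence $\Psi_n$ has properties (a)--(d) of Definition \ref{def:SA}, so $\Psi\in\SA$.
\end{proof}

\subsection{Rigidity}

We apply Lemma \ref{lem:flow} directly to the rough solution and let the particle approach the boundary.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
(1) This is \eqref{eq:twosided} on $\R$, since $h(\cdot,t)$ is a bijection.

\smallskip
(2) Fix $t$. For $y<0$,
\[
F^2(x+iy)=2\int_{-\infty}^x(w'G)(\beta+iy)\,d\beta .
\]
Both $w'$ and $G$ lie in $\Hc^0$, so the integrand converges in $L^1$ as $y\to0$. Hence $F^2(\cdot+iy)$ converges uniformly, and $F^2$ extends continuously to $\Pb$. At a boundary point where $F^2$ vanishes, $F$ tends to $0$. Near any other boundary point, $F$ coincides on a small half-disc with one continuous branch of the square root of $F^2$. So $F$ extends continuously to $\Pb$, and $F=ww'$ almost everywhere on $\R$.

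Let $\alpha\in S(t)$. Then $|w(x)|^2\le\norm{w'}_2^2|x-\alpha|$ for $x\in\R$. If $F(\alpha)\ne0$, then $|w'(x)|^2\ge\kappa/|x-\alpha|$ for some $\kappa>0$ and almost every $x$ near $\alpha$. This contradicts $w'\in L^2$, so $F(\alpha)=0$.

Finally, $w\overline{w'}=\bar F\,w/\bar w$ extends continuously to $\Pb\setminus S(t)$. Its modulus is $|F|$, so it tends to $0$ at each point of $S(t)$.

\smallskip
(3) Dividing \eqref{eq:wflow} by its modulus and conjugating, we get for $z\in\Pm$
\[
\frac{\bar w}{|w|}(X_t(z),t)=\frac{\bar w}{|w|}(z,0)\exp\Big\{i\int_0^t\Real\big(A'-\bar ww'\big)(X_s(z),s)\,ds\Big\}.
\]
At each time, $\Real A'$ is the Poisson integral of $q'=2\Real(w\overline{w'})$, which is bounded and continuous by \eqref{eq:sup} and (2). So the integrand extends continuously to $\Pb$, with boundary value $\Real(w\overline{w'})=\Imag(iw\overline{w'})$. By \eqref{eq:sup} it is bounded uniformly in time. Letting $z\to\alpha\notin S(0)$ and using (1) and dominated convergence, we obtain \eqref{eq:angle}.

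Now let $\alpha_n\to\alpha_0\in S(0)$. By (1) and (2), $(w\overline{w'})(h(\alpha_n,s),s)\to0$ for each $s$. By dominated convergence, the exponential in \eqref{eq:angle} tends to $1$.

\smallskip
(4) Since $\Psi$ and $w$ are continuous on $\Pb\times[0,T]$, identity \eqref{eq:Psiflow} also holds for $z\in\R$. Differentiating it in time gives $Z_t=-i+i\bar w$ on $\R$, and this equals $-i$ on $S(t)$.
\end{proof}

\section{Appendix}

The following inequality is a holomorphic case of the classical commutator estimates that go back to Calder\'on \cite{Ca}. In this case it reduces to the familiar fact that bounded holomorphic functions are multipliers of weighted Bergman spaces.

\begin{lem}\label{lem:bilinear}
Let $k\ge1$ and $f-1,\,g,\,\varphi\in\Hc$. Then
\[
\Big|\int f\,\overline{\varphi\,g^{(k)}}\Big|\le2^k\norm{f^{(k)}}_2\norm g_\infty\norm\varphi_2 .
\]
\end{lem}

\begin{proof}
A product of two functions in $\Hc^0$ has integral zero. So we may subtract $1$ from $f$ and assume that $f\in\Hc$. Integrating by parts $k$ times,
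\[
\int f\,\overline{\varphi\,g^{(k)}}=(-1)^k\sum_{j=0}^k\binom kj I_j,\qquad I_j=\int f^{(k-j)}\,\overline{\varphi^{(j)}g}.
\]
It suffices to show that $|I_j|\le\norm{f^{(k)}}_2\norm g_\infty\norm\varphi_2$. This is clear for $j=0$. For $j\ge1$ and $a\in\Hc^0$, Plancherel's theorem on horizontal lines gives
\[
\norm a_{(j)}^2:=\frac{4^j}{(2j-1)!}\iint_{\Pm}|a|^2|y|^{2j-1}\,dx\,dy=\int|\xi|^{-2j}|\hat a(\xi)|^2\,d\xi .
\]
The Fourier expression shows that $\norm{\varphi^{(j)}}_{(j)}=\norm\varphi_2$ and, by the Cauchy--Schwarz inequality, that
\[
|I_j|\le\norm{f^{(k)}}_2\,\norm{\varphi^{(j)}g}_{(j)} .
\]
The area integral shows that $\norm{\varphi^{(j)}g}_{(j)}\le\norm g_\infty\norm{\varphi^{(j)}}_{(j)}$, because $|g|\le\norm g_\infty$ in $\Pm$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agrawal, \emph{Rigidity of singularities of 2D gravity water waves}, J. Differential Equations \textbf{268} (2020), 1220--1249.

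\bibitem{APW} S. Agrawal, N. Patel and S. Wu, \emph{Rigidity of acute angled corners for one phase Muskat interfaces}, Adv. Math. \textbf{412} (2023), Paper No. 108801; arXiv:2111.09291.

\bibitem{AK} T. Alazard and H. Koch, \emph{The Hele-Shaw semi-flow}, arXiv:2312.13678.

\bibitem{Ca} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem{CJK} S. Choi, D. Jerison and I. Kim, \emph{Regularity for the one-phase Hele-Shaw problem from a Lipschitz initial surface}, Amer. J. Math. \textbf{129} (2007), 527--582.

\bibitem{CK} S. Choi and I. Kim, \emph{Waiting time phenomena of the Hele-Shaw and the Stefan problem}, Indiana Univ. Math. J. \textbf{55} (2006), 525--551.

\bibitem{DGN} H. Dong, F. Gancedo and H. Q. Nguyen, \emph{Global well-posedness for the one-phase Muskat problem}, Comm. Pure Appl. Math. \textbf{76} (2023), 3912--3967.

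\bibitem{Ga} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{Gu84} B. Gustafsson, \emph{On a differential equation arising in a Hele Shaw flow moving boundary problem}, Ark. Mat. \textbf{22} (1984), 251--268.

\bibitem{Gu85} B. Gustafsson, \emph{Applications of variational inequalities to a moving boundary problem for Hele Shaw flows}, SIAM J. Math. Anal. \textbf{16} (1985), 279--300.

\bibitem{GL} B. Gustafsson and Y.-L. Lin, \emph{Non-univalent solutions of the Polubarinova-Galin equation}, arXiv:1411.1909.

\bibitem{Kim} I. Kim, \emph{Uniqueness and existence results on the Hele-Shaw and the Stefan problems}, Arch. Ration. Mech. Anal. \textbf{168} (2003), 299--328.

\bibitem{KLV} J. R. King, A. A. Lacey and J. L. V\'azquez, \emph{Persistence of corners in free boundaries in Hele-Shaw flow}, European J. Appl. Math. \textbf{6} (1995), 455--490.

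\bibitem{KW} R. H. Kinsey and S. Wu, \emph{A priori estimates for two-dimensional water waves with angled crests}, Camb. J. Math. \textbf{6} (2018), 93--181.

\bibitem{Liang} Z. Liang, \emph{Global well-posedness for the Hele-Shaw problem with point injection}, arXiv:2605.11251.

\bibitem{Lin} Y.-L. Lin, \emph{Existence and uniqueness of the Hele-Shaw problem with injection}, arXiv:0810.2979.

\bibitem{Sa} M. Sakai, \emph{Small modifications of quadrature domains}, Mem. Amer. Math. Soc. \textbf{206} (2010), no. 969.

\bibitem{Wu} S. Wu, \emph{Wellposedness of the 2D full water wave equation in a regime that allows for non-$C^1$ interfaces}, Invent. Math. \textbf{217} (2019), 241--375.

\end{thebibliography}

\end{document}
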